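# The Utilitarian Hiking Problem: An Optimal Quasi-Polynomial Approximation Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We must partition $n$ agents into groups. Each agent has its own single-peaked cost function over group sizes, and the total cost is to be minimized. Constantinescu, Lenzner, Reiffenhäuser, Schmand and Varricchio left this problem open when they solved Woeginger's hiking problem. We show that it is NP-hard and give a $(1+\varepsilon)$-approximation in time $n^{O(\log n/\varepsilon)}$. We also prove that quasi-polynomial time is necessary: there is no PTAS under ETH, and the exponent $\Theta(\log n)$ is optimal under Gap-ETH. The algorithm allows arbitrary constraints on the number of agents at each alternative, so it also applies to Monroe's voting rule. Finally, we show that Monroe's rule with Borda scores is NP-hard for single-peaked preferences, answering a question of Betzler, Slinko and Uhlmann.

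## 1. Introduction

A function $c:[m]\to\mathbb Q_{\ge0}\cup\{\infty\}$ is *single-peaked* with peak $q$ if it is nonincreasing on $[1,q]$ and nondecreasing on $[q,m]$.

**Utilitarian Hiking.** Each agent $i\in[n]$ has a single-peaked cost function $c_i$ on $[n]$ and pays $c_i(s)$ in a group of size $s$. Find a partition of minimum total cost.

Our algorithm solves a more general problem.

**Single-Peaked Assignment.** There are $n$ agents and $m$ ordered positions. Agent $i$ has a single-peaked cost function $c_i$ with peak $q_i$. Position $s$ has an *arbitrary* load cost $f_s:\{0,\dots,n\}\to\mathbb Q_{\ge0}\cup\{\infty\}$. Find $\sigma:[n]\to[m]$ minimizing
$$\operatorname{cost}(\sigma)=\sum_i c_i(\sigma(i))+\sum_s f_s(|\sigma^{-1}(s)|).$$
The number of positions used may also be prescribed.

Hiking is the case where $f_s$ is $0$ on multiples of $s$ and $\infty$ elsewhere. Any other given ordering of the sizes is handled in the same way. Monroe's rule is the case where exactly $k$ positions are used, each by $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ agents. The model also contains facility location on a line with opening costs, lower and upper quotas, and client-specific connection costs.

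### Previous results

Woeginger [14] asked whether hiking is tractable when each agent accepts an interval of sizes. Constantinescu et al. [5] gave an $O(n^5)$ algorithm, building on Even et al. [9]. They also solved three variants in polynomial time:

- the utilitarian problem with two cost levels per agent;
- the utilitarian problem with a common cost function satisfying quadrangle inequalities;
- the egalitarian problem with general single-peaked costs.

They left Utilitarian Hiking open. Their egalitarian algorithm gives an $n$-approximation for it. I know of no better guarantee and no earlier hardness result.

For Monroe's rule with single-peaked preferences, Betzler, Slinko and Uhlmann [4] solved the approval and egalitarian versions and proved NP-hardness for general integer costs. They left the Borda case open, and the survey [8] repeats the question. For unrestricted preferences, the total Monroe cost has no polynomial-time constant-factor approximation unless P = NP [13].

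### New results

We assume $n,m\ge2$ and omit factors polynomial in the bit length of the input.

**Theorem 1.** For $0<\varepsilon\le1$, Single-Peaked Assignment has the following deterministic algorithms.

- **(a)** A $(1+\varepsilon)$-approximation in time $(nm)^{O(\log n/\varepsilon)}$.
- **(b)** A $(1+\varepsilon)$-approximation in time $(nm)^{O(L/\varepsilon)}$, if the positive finite values $c_i(s)$ lie in $L\ge1$ intervals of the form $(2^{j-1},2^j]$. This is a PTAS for any fixed number of cost values.
- **(c)** For each integer $\alpha\ge3$, an $\alpha$-approximation in time $(nm)^{O(1+\log n/\log\alpha)}$. This gives ratio $O(n^\delta)$ in polynomial time for every fixed $\delta>0$.

**Theorem 2.** The following hold for Utilitarian Hiking, with sizes in their natural order.

- **(a)** There are constants $\varepsilon_0,c_0>0$ such that no $(1+\varepsilon_0)$-approximation runs in time $n^{o(\log n)}$ under Gap-ETH, or in time $n^{\log n/(\log\log n)^{c_0}}$ under ETH. This holds even for strictly single-peaked, polynomially bounded integer costs.
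- **(b)** Exact optimization is NP-hard with costs in $\{0,1,2\}$.
- **(c)** With costs in $\{0,1,\infty\}$, under ETH no approximation scheme runs in time $f(\varepsilon)\,n^{o(\varepsilon^{-1}/\log\varepsilon^{-1})}$, for any function $f$.

**Theorem 3.** Minimizing the total Borda cost under Monroe's rule is NP-hard for single-peaked strict rankings.

Thus, under Gap-ETH, approximating Utilitarian Hiking within $1+\varepsilon$ takes time $n^{\Theta(\log n)}$ for every small fixed $\varepsilon$. Theorem 2(b) is sharp because two cost levels are tractable [5]. Theorem 2(c) shows that Theorem 1(b) has nearly optimal dependence on $\varepsilon$.

### The idea

Load constraints are exact, so we cannot round the number of agents sent anywhere. We keep the loads of an optimal solution and change only who goes where.

To do so, we put prices on positions and let the agents behave *lazily*. Each agent walks from its peak toward its best position, but stops once the price is nearly as low as at that position. Randomizing the stopping rule makes it continuous, so some prices clear the market. These prices define a tree of intervals, and the agents leaving an interval can be summarized by a few counters. The prices appear only in the analysis. The algorithm is a dynamic program over all possible summaries.

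The fixed-point step follows the classical existence proof for market equilibria. The counters play the role of Arora's portals [2].

## 2. Lazy equilibria

Fix a finite set $H$ of positive rationals whose maximum is at least every finite $c_i(s)$. Fix $\eta\le1/2$ with $1/\eta$ a positive integer. Define
$$h_i(s)=\min\{h\in H:h\ge c_i(s)\},\qquad \hat c_i(s)=c_i(s)+2\eta\, h_i(s).$$
Both are $\infty$ when $c_i(s)=\infty$. Note that $\hat c_i(s)\le 2h_i(s)$.

Theorem 1 will follow from the next proposition.

**Proposition 4.** If an assignment of finite cost exists, then in time $(nm)^{O(|H|/\eta)}$ one can compute an assignment whose cost is at most
$$\operatorname{cost}(\sigma^*)+2\eta\sum_i h_i(\sigma^*(i))$$
for every assignment $\sigma^*$.

For the analysis, fix $\sigma^*$ of finite cost, with loads $b(s)=|(\sigma^*)^{-1}(s)|$.

Given prices $p\in\mathbb R^m$ and a threshold $\theta\ge p(s)$, let $\operatorname{first}_i(s,\theta)$ be the first position of price at most $\theta$ on the walk from $q_i$ to $s$. The walk includes both endpoints.

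**Lemma 5.** There are prices $p$ and an assignment $\sigma$ with loads $b$ with the following property. Each agent $i$ has a target $s_i\in\arg\min_s(\hat c_i(s)+p(s))$ and a threshold $\theta_i$ such that, with $\delta_i=\eta h_i(s_i)$,
$$p(s_i)+\delta_i\le\theta_i\le p(s_i)+2\delta_i,\qquad \sigma(i)=\operatorname{first}_i(s_i,\theta_i).$$

*Proof.* Suppose $c_i(s)<\infty$, and put $\delta=\eta h_i(s)>0$. Let $\mu_{i,s}(p)$ be the distribution of $\operatorname{first}_i(s,\theta)$ for $\theta$ uniform in $[p(s)+\delta,\,p(s)+2\delta]$. A position $t$ on the walk is selected exactly when
$$p(t)\le\theta<\min\{p(t'):t'\text{ precedes }t\text{ on the walk}\}.$$
Hence $\mu_{i,s}(p)$ is continuous in $p$.

Let $D_i(p)$ be the convex hull of the distributions $\mu_{i,s}(p)$ over all minimizers $s$ of $\hat c_i+p$. The correspondence $D_i$ has nonempty convex values. Its graph is closed, because there are finitely many positions and being a minimizer is a closed condition on $p$.

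Let $\Lambda>0$ be the largest finite value $\hat c_i(s)$. Consider tuples $(p,x_1,\dots,x_n)$, where $p\in[0,m\Lambda]^m$ and each $x_i$ is a distribution on $[m]$. Write $x=\sum_i x_i$. By Kakutani's fixed-point theorem, some tuple satisfies
$$x_i\in D_i(p)\ \text{ for all }i,\qquad p\in\arg\max_{p'\in[0,m\Lambda]^m}\sum_t p'(t)\,(x(t)-b(t)).$$
If $x_i(t)>0$, then for some minimizer $s$,
$$p(t)\le p(s)+2\eta h_i(s)\le p(s)+\hat c_i(s)\le p(\sigma^*(i))+\Lambda.\tag{1}$$

We claim that $x=b$. Suppose not. Both vectors sum to $n$, so some position is overloaded and some position is underloaded. Every overloaded position has price $m\Lambda$, and every underloaded position has price $0$. The sorted prices therefore have a gap larger than $\Lambda$.

Let $S$ be the set of positions priced below this gap. It contains all underloaded positions and no overloaded one, so $x(S)<b(S)$. But by (1), each of the $b(S)$ agents with $\sigma^*(i)\in S$ has $x_i(S)=1$. This is a contradiction.

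Thus $(x_i)$ is a fractional assignment with integer loads $b$. By integrality of the transportation polytope, there is an assignment $\sigma$ with loads $b$ and $x_i(\sigma(i))>0$ for all $i$. The definition of $D_i$ supplies $s_i$ and $\theta_i$. ∎

Fix these objects. For every agent $i$ and position $s$,
$$c_i(s_i)+p(\sigma(i))\le \hat c_i(s_i)+p(s_i)\le\hat c_i(s)+p(s).\tag{2}$$
Take $s=\sigma^*(i)$ and sum over $i$. The prices cancel because $\sigma$ and $\sigma^*$ have the same loads. Therefore
$$\sum_i c_i(s_i)\le\sum_i\hat c_i(\sigma^*(i)).\tag{3}$$

Let $\lambda_i$ be the least integer multiple of $\delta_i$ that is at least $p(s_i)$. The *portal* of agent $i$ is
$$g_i=\operatorname{first}_i(s_i,\lambda_i).$$
Since $\lambda_i\le\theta_i$, the walk visits $q_i,\sigma(i),g_i,s_i$ in this order, possibly with coincidences. In particular,
$$c_i(\sigma(i))\le c_i(g_i)\le c_i(s_i).\tag{4}$$

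## 3. The approximation scheme

### 3.1 A decomposition with short descriptions

We use the Cartesian tree of the prices. The interval $[m]$ is a *cell*. In each cell $I$, choose a *pivot* of minimum price, and call that price $\pi(I)$. The nonempty parts of $I$ to the left and right of the pivot are its child cells.

A position adjacent to a cell $I$ is the pivot of an ancestor of $I$. Its price is therefore at most $\pi(I)$.

The dynamic program will have dealt with the following agents when it finishes cell $I$:
$$P(I)=\{i: q_i\in I\text{ and }p(s)+2h_i(s)\ge\pi(I)\text{ for all }s\in[m]\}.$$
We have $P([m])=[n]$, and $P(I')\subseteq P(I)$ whenever $I'$ is a child of $I$.

Call a set of agents *simple for* an interval $I$ if it has the form
$$\{i:q_i\in I\text{ and }c_i(s)>h\text{ for all }h\in H,\ s\in T_h\},$$
where each $T_h$ consists of at most two positions. This notion does not involve prices. Each interval has at most $(m+1)^{2|H|}$ simple sets.

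Put $r=2+4|H|/\eta$.

**Lemma 6.** For every cell $I$:

1. If $\sigma(i)\in I$, then $i\in P(I)$.
2. $P(I)$ is simple for $I$.
3. The agents $i\in P(I)$ with $\sigma(i)\notin I$ have at most $r$ distinct portals, all outside $I$.

*Proof.* (1) Suppose $\sigma(i)\in I$ but $q_i\notin I$. Before reaching $\sigma(i)$, the walk visits a position adjacent to $I$. Its price is at most $\pi(I)\le p(\sigma(i))\le\theta_i$, so the walk would have stopped earlier. Hence $q_i\in I$. Moreover, inequality (2) gives
$$\pi(I)\le p(\sigma(i))\le p(s)+2h_i(s)\quad\text{for all }s.$$

(2) An agent with $q_i\in I$ is outside $P(I)$ exactly when there are $h\in H$ and $s$ with
$$c_i(s)\le h\quad\text{and}\quad p(s)<\pi(I)-2h.$$
Such an $s$ lies outside $I$. By single-peakedness, it suffices to test the nearest position of price below $\pi(I)-2h$ on each side of $I$, where one exists. These positions form $T_h$.

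(3) Let $i$ be such an agent. Since $\sigma(i)$ lies between $q_i$ and $g_i$, the portal is outside $I$. On its side of $I$, it is the nearest position of price at most $\lambda_i$.

If $\lambda_i\ge\pi(I)$, then $g_i$ is adjacent to $I$. Otherwise put $h=h_i(s_i)$. Since $i\in P(I)$,
$$\pi(I)-2h\le p(s_i)\le\lambda_i<\pi(I).$$
This range contains $2/\eta$ multiples of $\eta h$. So each side has at most $1+2|H|/\eta$ possible portals. ∎

### 3.2 The dynamic program

A *state* is a triple $(I,P,y)$ such that:

- $I$ is an interval of positions;
- $P$ is simple for $I$;
- $y\in\{0,\dots,n\}^m$ vanishes on $I$ and has at most $r$ nonzero entries.

The only state with an empty interval is $(\emptyset,\emptyset,0)$, and its value is $0$.

A *realization* of a state gives each agent of $P$ either a seat in $I$ or a *ticket* for a position outside $I$, with exactly $y(g)$ tickets for each $g$. An agent pays $c_i(g)$ for a seat at $g$ or a ticket for $g$. The cost of a realization is the sum of these payments and the load costs within $I$.

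A *transition* into $(I,P,y)$ consists of:

- a position $t\in I$;
- states $(I_1,P_1,y_1)$ and $(I_2,P_2,y_2)$ for the parts of $I$ to the left and right of $t$, with $P_1\cup P_2\subseteq P$;
- integer vectors $0\le u_1\le y_1$ and $0\le u_2\le y_2$, supported on $[t,m]$ and $[1,t]$ respectively.

The vectors $u_1,u_2$ count the tickets exchanged for seats at $t$. Call the agents of $P_0=P\setminus(P_1\cup P_2)$ *new*. Writing $|\cdot|$ also for the sum of a vector's entries, we require
$$z:=y-(y_1-u_1)-(y_2-u_2)\ge0,\qquad z_0:=|P_0|-|z|\ge0.$$
Since $y$ vanishes on $I$, so do $z$, $y_1-u_1$ and $y_2-u_2$.

The value of the transition is the sum of:

- the values of the two smaller states;
- the load cost $f_t(|u_1|+|u_2|+z_0)$, taken to be $\infty$ for loads above $n$;
- the minimum cost of giving the new agents $z_0$ seats at $t$ and $z(g)$ tickets for each $g$.

The last term is a minimum-cost bipartite matching problem. The value of a state is the minimum value of a transition into it, or $\infty$ if there is none. There are $(nm)^{O(|H|/\eta)}$ states and transitions, which we evaluate in order of $|I|$.

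*Proof of Proposition 4.* **Soundness.** We show by induction that a state of finite value has a realization costing at most that value.

Take realizations of the two smaller states in an optimal transition. Their agent sets are disjoint, because their peaks lie in disjoint intervals. For each $g$, seat at $t$ any $u_1(g)$ agents of $P_1$ who hold a ticket for $g$. Such an agent has $q_i<t\le g$, so $c_i(t)\le c_i(g)$ and its payment does not increase. Treat $u_2$ symmetrically, and add the new agents using the matching. This gives the required realization.

The algorithm outputs the resulting realization of $([m],[n],0)$, which is an assignment.

**Completeness.** For each cell $I$, define
$$y_I(g)=|\{i\in P(I):\sigma(i)\notin I,\ g_i=g\}|.$$
By Lemma 6, $(I,P(I),y_I)$ is a state. Let $t$ be the pivot of $I$, and let $I_1,I_2$ be its two parts.

Consider $i\in P(I_1)$ with $\sigma(i)\notin I_1$. By Lemma 6(1), $\sigma(i)\notin I_2$. Hence either $\sigma(i)\notin I$, or $\sigma(i)=t\le g_i$. Let $u_1$ count the agents of the second kind by portal. Define $u_2$ symmetrically.

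Again by Lemma 6(1), every new agent has $\sigma(i)=t$ or $\sigma(i)\notin I$. Give it a seat at $t$ in the first case and a ticket for $g_i$ in the second. This is a valid transition, and the load at $t$ is $b(t)$.

Over the whole tree, each position is a pivot once and each agent is new once. By (4), agent $i$ is charged at most $c_i(s_i)$. By (3), the value of the root state is at most
$$\sum_s f_s(b(s))+\sum_i\hat c_i(\sigma^*(i)),$$
as required.

If the number of used positions is prescribed, add to each state the number of used positions in $I$. The proof is unchanged, because $\sigma$ and $\sigma^*$ have the same loads. ∎

*Proof of Theorem 1.* Assume $\mathrm{OPT}<\infty$. Let $\mu$ be the smallest positive finite agent cost or load cost, or $1$ if there is none.

(a) Guess the largest payment $M$ of an agent in an optimal assignment. There are at most $nm$ choices, and we return the best result. Replace all agent costs above $M$ by $\infty$, which preserves single-peakedness. Put $M'=\max(M,\mu)$ and
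$$H=\{M'/2^j:0\le j\le\lceil\log_2n\rceil\}.$$
Then $h_i(s)\le2c_i(s)+M'/n$. Proposition 4 gives cost at most
$$\mathrm{OPT}+2\eta\,(2\,\mathrm{OPT}+M').$$
Take $\eta=1/\lceil6/\varepsilon\rceil$. If $\mathrm{OPT}>0$, then $M'\le\mathrm{OPT}$, and the cost is at most $(1+\varepsilon)\mathrm{OPT}$. If $\mathrm{OPT}=0$, the cost is below $\mu$ and hence zero.

(b) Let $H$ consist of $\mu/n$ and the $L$ right endpoints. The same calculation applies with $M'=\mu$.

(c) Repeat (a) with powers of $\alpha$ and $\eta=1/4$. The ratio is at most $1+(\alpha+1)/2\le\alpha$. ∎

## 4. The lower bound

The algorithm uses $O(1/\varepsilon)$ portals for each scale of costs. We show that each scale can encode one variable of a constraint satisfaction problem (CSP).

Our CSPs have variables $v\in[k]$ with values in $\{0,\dots,N-1\}$, where $N\ge2$. Each constraint $e\in[E]$ has three variables $v(e,1),v(e,2),v(e,3)$, not necessarily distinct, and a nonempty list $R_e$ of allowed triples. An *occurrence* of $v$ is a pair $(e,j)$ with $v(e,j)=v$. Let $d_v\ge1$ be the number of occurrences of $v$, so that $\sum_v d_v=3E$.

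**Proposition 7.** Given such a CSP and an integer $C\ge1$, one can construct a hiking instance and an integer $T\ge2$, in time $C^{O(k)}\operatorname{poly}(k,N,\sum_e|R_e|)$, such that:

1. If the CSP is satisfiable, then $\mathrm{OPT}\le6ET$.
2. If every assignment violates at least $\gamma E$ constraints and $C\ge1+28/\gamma$, then $\mathrm{OPT}\ge(1+\gamma/24)\,6ET$.
3. If $C=1$, all costs lie in $\{0,1,\infty\}$. If, in addition, the CSP is unsatisfiable, then $\mathrm{OPT}\ge6ET+T/2$.

In outline, each constraint has one group size for each allowed triple, and one of these sizes must stay unused. The agents who wanted that size are displaced and must pay. Each variable has two groups that need outside members, and the sizes of these groups encode its value. If the triples agree with the values, the displaced agents fill these groups. Otherwise further agents must pay.

### 4.1 Construction

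**Parameters.** Put
$$F=2Nk+\sum_e|R_e|,\qquad K=2CkF,\qquad K_v=KC^{v-1},\qquad W_v=C^{k-v}.$$
The product $T=K_vW_v$ does not depend on $v$. Also put
$$\kappa_e=2\sum_{j=1}^3K_{v(e,j)},\qquad Q=F+k(N-1)+\sum_e\kappa_e|R_e|,$$
$$\Delta=Q+1,\qquad Q'=Q+k(N-1)\Delta.$$

**Windows.** We use consecutive disjoint intervals of sizes, called *windows*, in the increasing order
$$X_1,Y_1,Z_1,\ \dots,\ X_k,Y_k,Z_k,\ S_1,\dots,S_E.$$
Here
$$X_v=[x_v,x_v+(N-1)\Delta],\quad Y_v=[y_v,y_v+(N-1)\Delta],\quad Z_v=[z_v,z_v+N-1].$$
The window $S_e$ has one size $s(e,\rho)$ for each $\rho\in R_e$. Let $U$ be the total number of sizes in all windows. The first window starts at $B=U+2Q'+1$.

**Interval agents.** Each of the following agents has cost $0$ on the stated interval and $\infty$ elsewhere.

| Agents | Number | Interval |
|---|---|---|
| fillers | $F$ | all sizes |
| anchors of $X_v$ | $x_v-d_vK_v$ | $X_v$ |
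| anchors of $Y_v$ | $y_v-N$ | $Y_v$ |
| anchors of $Z_v$ | $z_v-d_vK_v-N$ | $Z_v$ |
| anchors of $S_e$ | $\sum_{s\in S_e\setminus\{\max S_e\}}(s-\kappa_e)$ | $S_e$ |
| helper $j$ of $v$, for $1\le j\le(N-1)\Delta$ | one each | $[x_v+j,\ \max Y_v]$ |
| link $j$ of $v$, for $1\le j\le N-1$ | one each | $[y_v+j\Delta,\ z_v+j-1]$ |

**Couriers.** For each $e$, each $\rho\in R_e$ and each $j\in\{1,2,3\}$, let $v=v(e,j)$. Create the following *couriers of $v$ with value $\rho_j$*:

- $K_v$ *X-couriers*, with limit $x_v+\rho_j\Delta$;
- $K_v$ *Z-couriers*, with limit $z_v+N-1-\rho_j$.

Each has cost $0$ at $s(e,\rho)$, cost $W_v$ from its limit through $s(e,\rho)-1$, and cost $\infty$ elsewhere.

All costs are single-peaked, and exactly $\kappa_e$ couriers have peak $s(e,\rho)$. The fillers, links and couriers number $Q$ in total. The non-anchors number $Q'$.

Each window $X_v,Y_v,Z_v$ has at least $B-Q>0$ anchors. So $n\ge3(B-Q)>B+U$, and all windows lie in $[n]$. The size of the instance is as claimed.

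### 4.2 Completeness

Take a satisfying assignment, and let $\rho^e$ be its triple at constraint $e$.

Form one group of each size in $S_e$ except $s(e,\rho^e)$. Each such group receives the $\kappa_e$ couriers whose peak is its size. The remaining seats take all anchors of $S_e$ and $\max S_e-s(e,\rho^e)<|R_e|$ fillers.

Suppose $v$ has value $a$, and put $b=N-1-a$. There remain $d_vK_v$ X-couriers and $d_vK_v$ Z-couriers of $v$, all with value $a$. Form three groups:

- **Size $x_v+a\Delta$:** the anchors of $X_v$, the first $a\Delta$ helpers, and the remaining X-couriers.
- **Size $y_v+b\Delta$:** the anchors of $Y_v$, the other $b\Delta$ helpers, links $1,\dots,b$, and $N-b$ fillers.
- **Size $z_v+b$:** the anchors of $Z_v$, links $b+1,\dots,N-1$, the remaining Z-couriers, and $2b+1$ fillers.

This uses at most $2N$ fillers per variable. Unused fillers form singletons.

Only the couriers of the triples $\rho^e$ pay, and they pay $6T$ per constraint. This proves Proposition 7(1).

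### 4.3 Soundness

Consider any partition of finite cost.

**Each constraint selects a triple.** Groups with sizes in $S_e$ contain only anchors of $S_e$ and non-anchors. Since $Q'<B\le\max S_e$, there are fewer than $\sum_{s\in S_e}s$ such agents. So some size $s(e,\rho^e)$ is unused.

Fix one such size for each $e$, and call the couriers with that peak *displaced*. Together they pay exactly $6ET$.

**Each variable selects a value.** Each of $X_v,Y_v,Z_v$ has anchors, and fewer than $B+U+Q'<2B$ agents have finite cost anywhere in it. So exactly one group has its size in that window. Write the three sizes as $x_v+\xi$, $y_v+\psi$ and $z_v+\zeta$.

Besides anchors, fillers and couriers, the $X_v$-group can contain only $\xi$ helpers, and the $Z_v$-group only $N-1$ links. Hence:

**(A)** The $X_v$-group and the $Z_v$-group each contain at least $d_vK_v$ agents who are fillers or couriers.

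Counting the agents available to the $X_v$- and $Y_v$-groups together gives
$$\xi+\psi\le(N-1)\Delta+Q<N\Delta.$$
Put $a_v=\lfloor\xi/\Delta\rfloor$ and $b=\lfloor\psi/\Delta\rfloor$. Then $a_v+b\le N-1$.

We also have $\zeta\le b$. This is trivial if $b=N-1$. Otherwise link $b+1$ cannot join the $Y_v$-group, so it belongs to the $Z_v$-group, which forces $\zeta\le b$.

Thus $\zeta\le N-1-a_v$. The couriers' limits now give:

**(B)** An X-courier of $v$ can join the $X_v$-group only if its value is at most $a_v$. A Z-courier of $v$ cannot join the $X_v$-group, and can join the $Z_v$-group only if its value is at least $a_v$. Couriers of variables $u>v$ can join neither group.

Let $\beta_v^+$ and $\beta_v^-$ count the occurrences $(e,j)$ of $v$ with $\rho^e_j>a_v$ and $\rho^e_j<a_v$, respectively. Put $\beta_v=\beta_v^++\beta_v^-$. Every constraint violated by the assignment $(a_v)$ contributes at least one to $\sum_v\beta_v$.

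*Proof of Proposition 7(2).* By (B), the $X_v$-group contains at most $(d_v-\beta_v^+)K_v$ displaced couriers of $v$. The $X_v$- and $Z_v$-groups together contain at most $(2d_v-\beta_v^-)K_v$ of them. By (A), these two groups therefore contain at least
$$\max(\beta_v^+,\beta_v^-)K_v\ge\beta_vK_v/2$$
fillers and couriers other than displaced couriers of $v$.

At most $F$ of these are fillers, and at most $\sum_{u<v}2d_uK_u$ are displaced couriers of other variables. Each of the rest is a non-displaced courier of some $u\le v$, and pays $W_u\ge W_v$.

Sum over $v$, using $W_vF\le T/(2Ck)$ and $W_vK_u=TC^{u-v}$. The cost beyond $6ET$ is at least
$$\sum_vW_v\Big(\frac{\beta_vK_v}2-F-\sum_{u<v}2d_uK_u\Big)\ \ge\ T\Big(\frac{\gamma E}2-\frac1{2C}-\frac{6E}{C-1}\Big)\ \ge\ \frac{\gamma ET}4.\qquad∎$$

*Proof of Proposition 7(3).* Now $W_v=1$ and $K_v=K=T$ for all $v$. Since the CSP is unsatisfiable, some $\beta_v$ is positive.

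Consider the $X_u$- and $Z_u$-groups for all $u<v$, together with the $X_v$-group. If $\beta_v^+=0$, include the $Z_v$-group as well. By (A) and (B), the number of fillers and couriers in these groups exceeds the number of displaced couriers able to join them by at least $K$. So at least $K-F\ge T/2$ non-displaced couriers pay $1$ each. ∎

### 4.4 Proof of Theorem 2

We use the following hypotheses and published results.

- **ETH**, together with the sparsification lemma [10], says that 3SAT with $\ell$ clauses has no $2^{o(\ell)}$-time algorithm.
- **Gap-ETH** [7, 11] concerns 3-CNF formulas with $\nu$ variables and $O(\nu)$ clauses. It says that for some $\gamma>0$, no $2^{o(\nu)}$-time algorithm distinguishes satisfiable formulas from those in which every assignment violates a $\gamma$ fraction of the clauses.
- **Dinur's PCP theorem** [6] reduces 3SAT with $\ell$ clauses, in polynomial time, to this gap problem with at most $\nu=\ell\log^{O(1)}\ell$ variables and clauses and a constant $\gamma>0$.
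- **Marx's theorem** [12] says that under ETH, Partitioned Subgraph Isomorphism with $E$ pattern edges and $N$ host vertices has no $f(E)N^{o(E/\log E)}$-time algorithm. This problem is a CSP with $E$ binary constraints and alphabet size at most $N$.

**(a)** Take a gap formula with at most $\nu$ variables and $O(\nu)$ clauses. As in birthday-repetition reductions [1, 3], split its variables into $k\le\lceil\sqrt\nu\rceil$ blocks of size at most $\lceil\sqrt\nu\rceil$.

Each block becomes a CSP variable with $N=2^{\lceil\sqrt\nu\rceil}$ values, which encode its truth assignments. Each clause becomes a constraint on the blocks of its three variables. The minimum fraction of violated constraints is unchanged.

Apply Proposition 7 with the constant $C=1+\lceil28/\gamma\rceil$. The construction takes time $2^{O(\sqrt\nu)}$, and $\log n=\Theta(\sqrt\nu)$. A $(1+\gamma/100)$-approximation distinguishes the two cases.

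Running time $n^{o(\log n)}$ would be $2^{o(\nu)}$, contradicting Gap-ETH. For a sufficiently large constant $c_0$, running time $n^{\log n/(\log\log n)^{c_0}}$ would be $2^{O(\nu/\log^{c_0}\nu)}=2^{o(\ell)}$ after Dinur's reduction, contradicting ETH.

To make the costs finite, replace $\infty$ by $12ET$. This preserves both bounds on OPT. To make them strictly single-peaked, then replace $c_i(s)$ by $n^3c_i(s)+|s-q_i|$. In the original units, this changes the cost of any partition by at most $1/n$, so the same approximation still distinguishes the cases for large $n$. All costs are polynomially bounded because $E,T\le n$.

**(b)** View 3SAT as a CSP with $N=2$ and take $C=1$. The construction is then polynomial. Replace $\infty$ by $2$. A satisfiable formula still gives cost at most $6ET$.

Conversely, consider a partition of cost at most $6ET\le Q$. At most $Q$ anchors are outside their own windows. Since $Q+Q'<B$, the count at the start of Section 4.3 still gives an unused size in every $S_e$.

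The $6ET$ displaced couriers pay at least $1$ each, which exhausts the budget. So nobody pays $2$, and the partition also costs $6ET$ in the original instance. By Proposition 7(3), the formula is satisfiable.

**(c)** Make the binary constraints in Marx's theorem ternary by repeating a variable, and take $C=1$. By Proposition 7(1) and (3), an approximation with $\varepsilon=1/(13E)$ decides satisfiability. The stated running time would contradict Marx's theorem. ∎

## 5. Monroe's rule with Borda costs

A voter's Borda cost for a candidate is the number of candidates that the voter ranks higher.

*Proof of Theorem 3.* Take a CNF formula with $k$ variables and $r$ clauses. Put
$$A=rk(k+1)+1,\qquad \Gamma=\sum_{j=1}^k(A+4rj)<(k+2)A.$$
The candidates are the integers $-\Gamma,\dots,2k$, in their natural order. *Block* $j$ is $\{2j-1,2j\}$ and represents the two literals of variable $j$. There are two kinds of voters.

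- **Anchors.** Block $j$ has $A$ anchors whose ranking starts with $2j-1,\,2j$, and $A+2r$ anchors whose ranking starts with $2j,\,2j-1$. They next rank all candidates to the left of the block, and then all candidates to its right, nearest first on each side.
- **Special voters.** There is one for each clause, and there are $r(k-1)$ padding voters. Special voter $i$ has Borda cost $2s+d_i(s)$ for $s\in[2k]$. Here $d_i(s)=1$ if $i$ is a clause voter whose clause does not contain literal $s$, and $d_i(s)=0$ otherwise. These costs increase strictly with $s$. The unused ranks go to the candidates $0,-1,-2,\dots$, in that order.

All rankings are strict and single-peaked. We elect $k$ winners, so each represents exactly $2A+3r$ voters.

Suppose that each block $j$ has one winner $w_j$, who represents the anchors of the block and $r$ special voters. Those anchors pay $A+2r(2j-w_j)$ in total. The cost of such an assignment $\sigma$ is therefore
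$$\Gamma+\sum_{i\text{ special}}d_i(\sigma(i)).\tag{5}$$
If the formula is satisfiable, elect the true literals and assign each clause voter to a true literal of its clause. Fill the remaining places with padding voters. The cost is $\Gamma$.

Conversely, consider an assignment $\sigma$ of cost at most $\Gamma$. If $t$ blocks have no winner, then at least $k-2t$ blocks have exactly one. The anchors then pay at least $4At+A(k-2t)=(k+2t)A$. This forces $t=0$, so each block $j$ has exactly one winner $w_j$.

Each anchor pays at least what it would pay at its own block's winner. No anchor is assigned to the right of its block, since that alone costs more than $\Gamma$. Hence, for every $j$, the first $j$ winners represent at most $jr$ special voters. It follows that
$$\sum_{i\text{ special}}\sigma(i)\ge r\sum_jw_j.$$
So (5) is a lower bound on the cost of $\sigma$, and every $d_i(\sigma(i))$ is zero. The winners therefore form a satisfying assignment. ∎

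## 6. Remaining questions

Theorem 2 excludes a PTAS for Utilitarian Hiking under ETH, but a polynomial-time constant-factor approximation remains possible. The quasi-polynomial lower bound uses groups of different sizes, so it does not decide whether single-peaked Monroe has a PTAS.
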